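# Integer points on Dwork and Markoff–Hurwitz hypersurfaces, and an arithmetic improvement of the Szemerédi–Trotter theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $f_1(x_1)+\dots+f_n(x_n)=ax_1^{k_1}\cdots x_n^{k_n}$ has $O(h^{(3n+1)/5+\varepsilon})$ solutions in nonzero integers in any box of side $h$, uniformly in the box, in $a\ne0$ and in the functions $f_i$. For the Dwork hypersurfaces the previous saving in the exponent was of order $n^{1/3}$; ours is about $2n/5$. The proof rests on a divisor bound for finite sets of lattice points, expressed through their Hilbert functions. It lowers the Szemerédi–Trotter exponent from $4/3$ to $5/4$ for lines of integer slope and integer points of polynomial height with distinct abscissae. For the Markoff–Hurwitz equation we find the maximal number of solutions in a box of side $h$ asymptotically.

## 1. Introduction

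A *box of side $h$* is a set $\mathfrak B=\prod_{i=1}^n\{u_i+1,\dots,u_i+h\}$ with $u_i\in\mathbb Z$ and $h\ge2$. Let $N^*(\mathfrak B)$ count the solutions in $\mathfrak B$, with $x_1\cdots x_n\neq0$, of

$$f_1(x_1)+\dots+f_n(x_n)=a\,x_1^{k_1}\cdots x_n^{k_n}.\tag{1}$$

Here $a\ne0$ and the $k_i$ are positive integers. When all $k_i=1$, the choice $f_i=X^2$ gives the Markoff–Hurwitz hypersurface, and $f_i=X^n$ gives the Dwork family of Calabi–Yau hypersurfaces.

### Previous results

Suppose (1) has integer coefficients. For odd $k_i$, Shparlinski [Sh] used mixed character sums to obtain the exponent $n-4+\varepsilon$ when $n\ge225\varepsilon^{-2}+6$. The strongest bounds I know for (1) are due to Chang and Shparlinski [CS, Theorems 1–3 of the arXiv version]:

* $N^*(\mathfrak B)\ll h^{n-r/3}$ if $n>2r^3+1$, all $\deg f_i\ge r$, the $k_i$ are odd and $|u_i|\le\exp(Ch^{1/3})$. For Dwork hypersurfaces this is $h^{n-cn^{1/3}}$.
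* A saving of order $\log n$ in the exponent when the degrees are bounded, under similar restrictions on the $k_i$ and $u_i$.
* $N^*(\mathfrak B)\ll h^{d(d+1)/2+o(1)}$ if all $f_i=X^d$ and $u_1=\dots=u_n$.

For general nonsingular forms in $n$ variables and boxes at the origin, the known exponents include $n-2+\varepsilon$ [Sa2], $n-3+\varepsilon$ in degree at least $50$ with $n\ge5$ [Ve], and $n-4+O(1/n)$ in degree at least $4$ [Ma]. Larger savings are known when $n$ is much larger than the degree [Bi, DW], or the degree is much larger than $n$ [SW]. Neither case covers the Dwork family.

### New results

For $n\ge2$ put

$$r=\Big\lfloor\frac{3n+1}5\Big\rfloor,\qquad \theta_n=\max\Big(r,\frac{3n-r}4\Big)\le\frac{3n+1}5 .$$

**Theorem 1.** *Let $n\ge2$. Let $f_1,\dots,f_n:\mathbb Z\to\mathbb C$ be arbitrary functions, and let $g_1,\dots,g_n\in\mathbb C[X]$ be nonconstant of degree at most $k$. In any box of side $h$, the number of solutions of*

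$$f_1(x_1)+\dots+f_n(x_n)=g_1(x_1)\cdots g_n(x_n)\neq0\tag{2}$$

*is $O_{n,k,\varepsilon}(h^{\theta_n+\varepsilon})$. In particular, $N^*(\mathfrak B)\ll h^{(3n+1)/5+\varepsilon}$ for (1).*

There is no condition on parities, on the size of the coefficients, or on the position of the box.

**Corollary.** *For $a\in\mathbb Q^\times$, the Dwork hypersurface $x_1^n+\dots+x_n^n=ax_1\cdots x_n$ has $O_{n,\varepsilon}(B^{\theta_n+\varepsilon})$ rational points of height at most $B$ with $x_1\cdots x_n\ne0$. For even $n$ these are all its rational points.*

For $n\ge6$ this improves on all the bounds above. The exponent $\theta_3=2$ is optimal, because $x^3+y^3+z^3=3xyz$ contains a plane.

To prove Theorem 1 we split the variables into two groups, which turns (2) into a point–line incidence problem. The Szemerédi–Trotter theorem [ST] would then give the exponent $2n/3$. That is also what the method of [Sh] would give if all its character sums had square-root cancellation, since $h^n/p+p^{1/2}h^{n/2}\ge h^{2n/3}$. The next theorem takes us below $2n/3$.

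For a number field $K$ with ring of integers $\mathcal O$, let $\mathcal O(H)$ be the set of elements of $\mathcal O$ all of whose conjugates have modulus at most $H$.

**Theorem 2.** *Let $[K:\mathbb Q]\le\delta$ and $H\ge2$. Let $A\subset\mathcal O(H)^2$ consist of $m$ points with distinct first coordinates. The number of incidences between $A$ and any $l$ distinct lines $Y=uX+v$ with $u,v\in\mathcal O$ is*

$$\ll_{\delta,\varepsilon}H^\varepsilon m^{3/4}l^{1/2}+m+l .$$

For $l=m$ and $H=m^{O(1)}$ this is $m^{5/4+\varepsilon}$, in place of $m^{4/3}$. Distinct first coordinates are necessary, as the grid $[1,t]\times[1,2t^2]$ shows. Some dependence on $H$ is also necessary, since a linear change of coordinates puts any rational configuration into the form of the theorem.

The main new ingredient is Theorem 4 in §3, a higher-dimensional version of the divisor bound. Its proof uses interpolation determinants, as in [BP, HB, Sa1] and in the two-dimensional larger sieve of Helfgott and Venkatesh [HV]. I was also guided by the bounds of Guth–Katz [GK] and Kollár [Ko] for intersections of lines in three-space. Integer points of the plane are curves in the threefold $\mathbb A^2_{\mathbb Z}$, and congruences between them are intersections.

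When the degrees are small compared with $n$, simpler arguments give more.

**Theorem 3.** *(a) If $a\in\mathbb Z\setminus\{0\}$ and the $f_i\in\mathbb Z[X]$ have degree at most $d$, where $d\geq1$, then $N^*(\mathfrak B)\ll h^{d+\varepsilon}$. The constant depends on the equation and on $\varepsilon$, but not on the box.*

*(b) Let $n\ge3$ and $a\ge1$ be integers, and let $N(\cdot)$ count all integer solutions of $x_1^2+\dots+x_n^2=ax_1\cdots x_n$. There is $C=C(n)$ such that $N(\mathfrak B)\le N([-Ch,Ch]^n)$ for every box of side $h$.*

Suppose the equation in (b) has a nonzero solution. Zagier [Za] for $n=3$, and Gamburd, Magee and Ronan [GMR] for $n\ge4$, proved that $N([-R,R]^n)\sim c(\log R)^{\beta}$, with $c=c(n,a)>0$ and $\beta=\beta(n)$. Part (b), together with the lower bound from a centred box, therefore gives

$$\max_{\mathfrak B\text{ of side }h}N(\mathfrak B)\sim c(\log h)^{\beta}.$$

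I do not expect the exponent $3n/5$ in Theorem 1 to be optimal for large $n$. As in [CS], points with a zero coordinate are excluded. They solve diagonal equations, about which nothing new is proved here.

## 2. Conventions

In §§2–5, $K$ is a number field of degree at most $\delta$, and $H\ge2$. Implied constants may depend on $\delta$, $\varepsilon$ and the ambient dimension, but **not on $K$**. We replace $\varepsilon$ by fixed multiples of itself without comment. Number fields are needed only for the uniformity in Theorem 1, and the reader may first take $K=\mathbb Q$.

We use four standard facts.

**(F1)** *$|\mathcal O(H)|\le(5H)^{2\delta}$.* Locate the real and imaginary part of each conjugate in one of at most $5H$ intervals of length $1/2$. Two elements with the same locations have a difference of norm less than $1$ in absolute value, so they are equal.

**(F2)** *A nonzero ideal of norm at most $T$ has $O(T^\varepsilon)$ divisors. There are $O(T^\varepsilon)$ nonzero ideals of norm at most $T$ with a given radical $\mathfrak r$.* The usual proofs apply, since at most $\delta$ prime ideals lie over each rational prime. In particular, the second number is at most $T^\varepsilon\prod_{\mathfrak p\mid\mathfrak r}(\mathrm N\mathfrak p^\varepsilon-1)^{-1}$.

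**(F3)** *A nonzero ideal has $O((\log H)^\delta)$ generators in $\mathcal O(H)$.* The conjugates of such a generator have moduli in $[H^{-\delta},H]$. Two generators whose corresponding moduli lie in the same dyadic intervals have their quotient in $\mathcal O(2)$. Now use (F1).

**(F4)** *A nonzero element of $\mathcal O(H)$ has $O(H^\varepsilon)$ divisors in $\mathcal O(H)$.* This follows from (F2) and (F3).

## 3. A divisor bound for sets of points

For a finite set $A\subset K^\nu$, let $r_A(j)$ be the dimension of the space of functions on $A$ given by polynomials of degree at most $j$. Define

$$w(A)=\sum_{j\ge0}\big(|A|-r_A(j)\big).$$

This has three elementary properties.

**(W1)** *If $|A|$ polynomials give a basis of the functions on $A$, then their degrees sum to at least $w(A)$. Equality holds for some set of monomials.* At most $r_A(j)$ members of a basis have degree at most $j$. Choosing monomials greedily by degree gives equality for every $j$.

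**(W2)** *We have $w(A)\ge|A|-1$. If $r_A(j)=|A|$, then $w(A)\le j|A|$.*

**(W3)** *If $A$ is partitioned into sets $B$, then $\sum_Bw(B)\le w(A)$.* This holds because $r_A(j)\le\sum_Br_B(j)$.

For $A\subset\mathcal O^\nu$ and a nonzero ideal $\mathfrak q$, partition $A$ into congruence classes $B$ modulo $\mathfrak q$, and put

$$W_A(\mathfrak q)=\sum_Bw(B).$$

**Theorem 4.** *For every $A\subset\mathcal O(H)^\nu$,*

$$\sum_{\mathfrak q\ne0}W_A(\mathfrak q)\ll_{\delta,\nu,\varepsilon}H^\varepsilon w(A).$$

For $A=\{0,t\}\subset\mathbb Z$, this says that $t$ has $O(|t|^\varepsilon)$ divisors.

*Proof.* For nonempty $A$, choose monomials attaining equality in (W1). Let $\Delta(A)\ne0$ be the determinant of their values, with rows indexed by the points of $A$. Each conjugate of $\Delta(A)$ has modulus at most

$$|A|!\,H^{w(A)}\le(|A|H)^{w(A)},$$

by (W2). By (F1), it follows that

$$\log|\mathrm N\Delta(A)|\le L\,w(A),\qquad L:=\delta\log\big(H(5H)^{2\delta\nu}\big)\ll\log H.\tag{3}$$

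We claim that $v_{\mathfrak p}(\Delta(A))\ge W_A(\mathfrak p)$ for every prime ideal $\mathfrak p$. Group the rows by classes $B$ modulo $\mathfrak p$. By Laplace expansion, it suffices to show that each $|B|\times|B|$ minor on the rows of $B$ lies in $\mathfrak p^{w(B)}$.

Fix $P_0\in B$ and expand the monomials about $P_0$. The minor becomes an $\mathcal O$-linear combination of determinants

$$\det\big((P-P_0)^{\alpha_i}\big)_{P\in B,\ 1\le i\le|B|},$$

where the $\alpha_i$ are multi-indices. Such a determinant lies in $\mathfrak p^{\sum|\alpha_i|}$. If it is nonzero, then $\sum|\alpha_i|\ge w(B)$ by (W1). This proves the claim.

Together with (3), the claim gives

$$\sum_{\mathfrak p}W_A(\mathfrak p)\log\mathrm N\mathfrak p\le L\,w(A).$$

This holds for *every* subset of $\mathcal O(H)^\nu$. Apply it to each class of $A$ modulo $\mathfrak q$ and sum. By the Chinese remainder theorem,

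$$\sum_{\mathfrak p\nmid\mathfrak q}W_A(\mathfrak q\mathfrak p)\log\mathrm N\mathfrak p\le L\,W_A(\mathfrak q).\tag{4}$$

Fix $z\ge2$. Let $S_j$ be the sum of $W_A(\mathfrak q)$ over products $\mathfrak q$ of $j$ distinct prime ideals, each of norm greater than $z$. Then $S_0=w(A)$, and (4) gives

$$(j+1)S_{j+1}\le\frac L{\log z}S_j.$$

Hence $\sum_jS_j\le\exp(L/\log z)\,w(A)$.

By (W3), $W_A(\mathfrak q)\le W_A(\mathfrak q')$ whenever $\mathfrak q'\mid\mathfrak q$. At most $\delta z$ prime ideals have norm at most $z$. Therefore

$$\sum_{\mathfrak q\text{ squarefree}}W_A(\mathfrak q)\le2^{\delta z}\exp(L/\log z)\,w(A)\ll H^\varepsilon w(A),$$

on taking $z$ to be a large constant.

Finally, $W_A(\mathfrak q)=0$ unless two distinct points of $A$ are congruent modulo $\mathfrak q$, which forces $\mathrm N\mathfrak q\le(2H)^\delta$. Bound each remaining term by the term belonging to its radical, and use (F2). ∎

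Call an ordered pair of distinct points $P,P'\in\mathcal O^2$ *integral* if $P'-P=t(1,u)$ with $t,u\in\mathcal O$. In that case $P\equiv P'\pmod t$.

**Corollary 5.** *If the points of $A\subset\mathcal O(H)^2$ have distinct first coordinates, then $A$ contains $O(H^\varepsilon w(A))$ integral pairs.*

*Proof.* A pair is determined by $P$ and $t\in\mathcal O(2H)$. Fix the ideal $\mathfrak q=(t)$. Then $P$ lies in a class $B$ modulo $\mathfrak q$ with $|B|\ge2$, and $|B|\le2w(B)$ for such a class. So there are at most $2W_A(\mathfrak q)$ choices of $P$. By (F3) there are $O(H^\varepsilon)$ choices of $t$. Now sum over $\mathfrak q$ using Theorem 4. ∎

For $m$ points in general position in the plane, $w(A)\asymp m^{3/2}$. We will show that, up to a factor $H^\varepsilon$, only curves of bounded degree can make $w(A)$ larger.

## 4. Three lemmas on curves

In this section $F\in K[X,Y]$ is irreducible over $K$ and has degree $e\ge1$.

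**Lemma 6.** *If $B\subset K^2$ consists of $s$ zeros of $F$, then $r_B(\lfloor s/e\rfloor+2e)=s$.*

*Proof.* Assume $s\geq1$ and put $b=\lfloor s/e\rfloor+e$. Modulo $F$, the polynomials of degree at most $b$ form a space of dimension

$$\binom{b+2}2-\binom{b-e+2}2\ge e(b-e+2)>s.$$

So some $G$ of degree $g\le b$, not divisible by $F$, vanishes on $B$.

The homogenisations of $F$ and $G$ define a zero-dimensional complete intersection $\Gamma\subset\mathbb P^2$ containing $B$. The Koszul resolution embeds $H^1(\mathcal I_\Gamma(j))$ in $H^2(\mathcal O_{\mathbb P^2}(j-e-g))$, which vanishes for $j\ge e+g-2$. For such $j$, forms of degree $j$ restrict surjectively to $\Gamma$, and hence to $B$. ∎

**Lemma 7.** *If $F$ has more than $16\delta e^2$ zeros in $\mathcal O(H)^2$, then some nonzero scalar multiple of $F$ has all its coefficients in $\mathcal O(H^{Ce})$, where $C=C(\delta)$.*

*Proof.* Put

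$$D=16\delta e,\qquad s=De+1,\qquad M=\binom{D+2}2\ge4\delta s,\qquad T=\lceil5MH^D\rceil,$$

and choose $s$ of the zeros. There are $(T+1)^M$ polynomials of degree at most $D$ with coefficients in $\{0,\dots,T\}$. Their values at the chosen points lie in $\mathcal O(MTH^D)$. By (F1) there are at most $T^{4\delta s}$ vectors of values.

Thus some nonzero $G\in\mathbb Z[X,Y]$, of degree at most $D$ and with coefficients bounded by $T$, vanishes at all $s$ points. By Bézout's theorem $G=FF_1$ with $F_1\in K[X,Y]$.

Rescale the factors so that one coefficient of $F_1$ is $1$. Gauss's lemma at each prime ideal shows that $F\in\mathcal O[X,Y]$. Write $\|\cdot\|$ for the largest modulus of a coefficient. For each embedding $\sigma:K\to\mathbb C$, Gelfond's inequality [BG, Lemma 1.6.11] gives

$$\|F^\sigma\|\le\|F^\sigma\|\,\|F_1^\sigma\|\le\exp(2D)\|G\|\le H^{Ce}.\qquad∎$$

For a fixed field $K$, the next lemma follows from the work of Binyamini, Cluckers and Kato [BCK], and for $K=\mathbb Q$ from [BCN]. We need uniformity in $K$, so we give a proof. Its local step follows Salberger [Sa1], and the use of several primes follows [BCK].

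**Lemma 8.** *There is $E=E(\delta,\varepsilon)\geq1$ such that, if $e>E$, then $F$ has $O(e^2H^\varepsilon)$ zeros in $\mathcal O(H)^2$.*

*Proof.* Put $\eta=\varepsilon/(4\delta)$ and $R=H^\eta$. Let $E$ be a large integer, chosen below. By (F1) we may assume that $H$ is so large that $(R,2R]$ contains $E$ rational primes. Choose a prime ideal over each of these $E$ primes.

By Lemma 7 we may assume that $F$ has coefficients in $\mathcal O(H^{Ce})$. Let $\partial F$ be a nonzero partial derivative. By Bézout's theorem, at most $e^2$ zeros of $F$ are zeros of $\partial F$. For any other zero $P\in\mathcal O(H)^2$ we have

$$1\le|\mathrm N\,\partial F(P)|\le H^{C_1e},\qquad C_1=C_1(\delta).$$

So one of the chosen primes $\mathfrak p$ satisfies $v_{\mathfrak p}(\partial F(P))\le k-1$, where

$$k=1+\Big\lfloor\frac{C_1e}{\eta E}\Big\rfloor\le\frac{C_2e}E,\qquad C_2=1+C_1/\eta.$$

We claim that the class of $P$ modulo $\mathfrak p^2$ contains fewer than $e^2$ zeros of $F$ in $\mathcal O(H)^2$. There are at most $E(2R)^{4\delta}\ll H^\varepsilon$ such classes in all, so the claim proves the lemma.

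Suppose the class contains a set $B$ of $s=e^2$ such zeros. By Lemma 6 and (W2), $w(B)\le3e^3$. We now bound $v_{\mathfrak p}(\Delta(B))$ from below.

Let $\pi$ be a uniformiser of the local ring $\mathcal O_{\mathfrak p}$. With $Z=(Z_1,Z_2)$, write

$$F(P+\pi Z)=\pi^j\tilde F(Z),$$

where $\tilde F\in\mathcal O_{\mathfrak p}[Z]$ has nonzero reduction $\bar F$ modulo $\pi$. One linear coefficient on the left is $\pi\,\partial F(P)$, so $j\le k$. The terms of degree greater than $j$ on the left are divisible by $\pi^{j+1}$. Hence $\deg\bar F\le k$, and $\bar F$ has multiplicity at most $k$ at the origin.

For $i\ge1$, consider the finitely generated $\mathcal O_{\mathfrak p}$-module

$$Q_i=\mathcal O_{\mathfrak p}[Z]\big/\big(\tilde F,(Z_1,Z_2)^i\big).$$

Filter $Q_i/\pi Q_i$ by powers of $(Z_1,Z_2)$. By the multiplicity bound, each of the $i$ graded pieces has dimension at most $k$. By Nakayama's lemma, $Q_i$ is generated by at most $ki$ elements.

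The points of $B$ have the form $P+\pi Z$ with $Z\equiv0\pmod\pi$ and $\tilde F(Z)=0$. So evaluation of polynomials on $B$, taken modulo $\pi^i$, factors through $Q_i$. Over a principal ideal domain, a submodule needs no more generators than the ambient module. Thus the column span modulo $\pi^i$ of the matrix defining $\Delta(B)$ is generated by at most $ki$ elements. In other words, at most $ki$ elementary divisors of this matrix have valuation less than $i$.

Take $E\ge2C_2$, so that $2k\le s$. Then

$$v_{\mathfrak p}(\Delta(B))\ge\sum_{i\ge1}\max(s-ki,0)\ge\frac{s^2}{8k}\ge\frac{Ee^3}{8C_2}.$$

Since $\mathrm N\mathfrak p>H^\eta$, inequality (3) gives $E\eta\log H\le24C_2L$. But $L\ll_\delta\log H$, so this is false once $E$ is large in terms of $\delta$ and $\varepsilon$. ∎

## 5. Proof of Theorem 2

Assume $m\geq1$. Take $E$ from Lemma 8 and put $M_0=\sqrt m+16\delta E^2$.

**Step 1: remove rich curves.** As long as some irreducible polynomial of degree at most $E$ vanishes at more than $M_0$ of the remaining points of $A$, remove all the remaining points at which it vanishes. This produces polynomials $F_1,\dots,F_q$ and a partition

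$$A=A_0\sqcup A_1\sqcup\dots\sqcup A_q,\qquad q\le\sqrt m.$$

The polynomial $F_i$ vanishes on $A_i$. It vanishes nowhere on $A_0$, and nowhere on $A_j$ for $j>i$. By Lemma 7 we may assume that its coefficients lie in $\mathcal O(H^{CE})$.

**Step 2: $w(A_0)\ll H^\varepsilon m^{3/2}$.** Some nonzero polynomial of degree at most $\sqrt{2m}$ vanishes on $A_0$. Let $G_1,G_2,\dots$ be its distinct irreducible factors, with degrees $e_1,e_2,\dots$. Let $B_i$ be the set of points of $A_0$ at which $G_i$ vanishes and $G_1\cdots G_{i-1}$ does not.

If $e_i\le E$, then $|B_i|\le M_0$. If $e_i>E$, then $|B_i|\ll\min(m,e_i^2H^\varepsilon)$ by Lemma 8. In both cases $|B_i|/e_i\ll H^\varepsilon\sqrt m$.

For $P\in B_i$, Lemma 6 now gives a polynomial $Q_P$ of degree $O(H^\varepsilon\sqrt m)$ which vanishes on $B_i\setminus\{P\}$ but not at $P$. The polynomials $G_1\cdots G_{i-1}Q_P$ also have degree $O(H^\varepsilon\sqrt m)$. Their values on $A_0$ form a triangular matrix with nonzero diagonal. The bound for $w(A_0)$ follows from (W2).

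**Step 3: count pairs.** Call a pair *special* if both points lie in the same $A_i$ with $i\ge1$. We show that $A$ contains $O(H^\varepsilon m^{3/2})$ integral pairs that are not special.

For pairs inside $A_0$, this follows from Step 2 and Corollary 5.

Any other non-special pair consists, in some order, of a point $P'\in A_i$ with $i\ge1$ and a point $P$ with $F_i(P)\ne0$. Write $P'-P=t(1,u)$. Then $t$ divides

$$F_i(P)-F_i(P')=F_i(P),$$

which is a nonzero element of $\mathcal O(H^{O(1)})$. Given $P$ and $i$, (F4) leaves $O(H^\varepsilon)$ choices of $t$, and $t$ determines $P'$. There are at most $m^{3/2}$ choices of $(P,i)$, which gives the stated bound.

**Step 4: count incidences.** If one of the lines is the curve $F_i=0$, discard its incidences with $A_i$. This discards at most $m$ incidences in all.

Let $n_\ell$ be the number of remaining incidences on the line $\ell$. By Bézout's theorem, at most $E$ of them come from any one $A_i$ with $i\ge1$. So $\ell$ contains at least $n_\ell(n_\ell-E)$ non-special integral pairs. Two points determine a line, so Step 3 gives

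$$\sum_\ell\max(n_\ell-E,0)^2\ll H^\varepsilon m^{3/2}.$$

By the Cauchy–Schwarz inequality, the total number of incidences is at most $m+El+O(H^\varepsilon m^{3/4}l^{1/2})$. ∎

## 6. Proof of Theorem 1

To remove all dependence on the box and the coefficients, we replace the data by algebraic data of small height. This device is due to Chang [Ch].

**Lemma 9.** *Let $P_0,\dots,P_s\in\mathbb Z[Z_1,\dots,Z_N]$ have degree at most $D$ and coefficients bounded by $T\ge2$. Suppose that the system*

$$P_1=\dots=P_s=0,\qquad P_0\ne0$$

*has a complex solution. Then it has a solution $(z_1/q,\dots,z_N/q)$, where $q\le T^C$ is a positive integer, $z_i\in\mathcal O_K(T^C)$ and $[K:\mathbb Q]\le C$. Here $C$ depends only on $N$ and $D$.*

*Proof.* After discarding linearly dependent equations, $s$ is bounded in terms of $N$ and $D$. Regard the vector $\mathbf b$ of all coefficients as a parameter. By quantifier elimination over $\mathbb C$, the condition that $(c_1,\dots,c_j)$ extends to a solution is a Boolean combination of equations $p(\mathbf b,c_1,\dots,c_j)=0$. Here $p$ runs over a finite list of integer polynomials depending only on $N$ and $D$.

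Suppose we have chosen $c_1,\dots,c_{j-1}$ that extend to a solution and are algebraic, of bounded degree and logarithmic Weil height $O(\log T)$. Consider the nonzero polynomials among the $p(\mathbf b,c_1,\dots,c_{j-1},X)$. Either some admissible $c_j$ is a root of one of them, or every number that is a root of none of them is admissible. In the second case a bounded positive integer is admissible. In both cases we can choose $c_j$ of bounded degree and logarithmic height $O(\log T)$.

Algebraic numbers of bounded degree and logarithmic height $O(\log T)$ have denominators and conjugates of size $T^{O(1)}$. This proves the lemma. ∎

We now prove Theorem 1. Constants may depend on $n$, $k$ and $\varepsilon$. After translating the $f_i$ and $g_i$, the box is $[h]^n$, where $[h]=\{1,\dots,h\}$.

We use induction on $n$, starting from the trivial bound $h$ for $n=1$. Put $\theta_1=1$. The sequence $\theta_n$ is nondecreasing, since $r$ increases by $0$ or $1$ when $n$ increases by $1$. For $n\ge2$ we also have $n/3\le r<n$.

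**The graph of solutions.** Write a point of the box as $(\mathbf x,\mathbf y)\in[h]^r\times[h]^{n-r}$. Equation (2) becomes

$$F(\mathbf x)+G(\mathbf y)=U(\mathbf x)V(\mathbf y)\ne0,$$

where $F,G$ are the partial sums of the $f_i$, and $U,V$ are the partial products of the $g_i$. Regard the solutions as the edges of a bipartite graph $\Gamma$.

For each cycle $\mathbf x_1\mathbf y_1\mathbf x_2\cdots\mathbf x_t\mathbf y_t$ of $\Gamma$, with $\mathbf x_{t+1}=\mathbf x_1$, we have

$$\sum_{j=1}^t\big(U(\mathbf x_j)-U(\mathbf x_{j+1})\big)V(\mathbf y_j)=0.\tag{5}$$

Indeed, the $j$th term equals $F(\mathbf x_j)-F(\mathbf x_{j+1})$.

**Reduction to small height.** The equations (5) are multilinear in the coefficient vectors of $g_1,\dots,g_n$, and have integer coefficients of size $h^{O(1)}$. Apply Lemma 9 to them, taking $P_0$ to be the product of the leading coefficients of the $g_i$. Multilinearity lets us clear the denominator.

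We obtain a field $K$ of bounded degree and nonconstant polynomials $\tilde g_i$ of degree at most $k$, with coefficients in $\mathcal O(h^{O(1)})$. Their partial products $\tilde U,\tilde V$ satisfy (5) for every cycle of $\Gamma$.

Choose a spanning forest of $\Gamma$, and assign the value $0$ to one vertex in each tree. Extend these values to functions $\tilde F,\tilde G$ by requiring

$$\tilde F(\mathbf x)+\tilde G(\mathbf y)=\tilde U(\mathbf x)\tilde V(\mathbf y)\tag{6}$$

on the edges of the forest. Every other edge closes a cycle with edges of the forest, so (5) shows that (6) holds on all edges of $\Gamma$. All values of $\tilde g_i,\tilde U,\tilde V,\tilde F,\tilde G$ on the box lie in $\mathcal O(H)$ for some $H=h^{O(1)}$.

**Edges with $\tilde U\tilde V=0$.** Such an edge has $\tilde g_i(x_i)=0$ for some $i$, and there are at most $nk$ possible pairs $(i,x_i)$. Substitute such a value into the *original* equation (2), where $g_i(x_i)\ne0$. The result is an equation of the same type in $n-1$ variables. By induction, these edges number $O(h^{\theta_{n-1}+\varepsilon})$.

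**The remaining edges.** Each nonzero value of $\tilde U$ is taken $O(h^\varepsilon)$ times. Indeed, every factor $\tilde g_i(x_i)$ divides that value, so (F4) applies, and each value of the factor leaves at most $k$ choices of $x_i$. The same holds for $\tilde V$.

We can therefore split $\{\mathbf x:\tilde U(\mathbf x)\ne0\}$ into $O(h^\varepsilon)$ sets on which $\tilde U$ is injective, and do likewise for $\tilde V$. Fix one set on each side.

The points $(\tilde V(\mathbf y),\tilde G(\mathbf y))$ then have distinct first coordinates, and there are at most $h^{n-r}$ of them. The lines

$$Y=\tilde U(\mathbf x)X-\tilde F(\mathbf x)$$

are distinct, and there are at most $h^r$ of them. By (6), distinct edges give distinct incidences. Theorem 2 bounds their number by

$$O\big(h^{3(n-r)/4+r/2+\varepsilon}+h^{n-r}+h^r\big)=O(h^{\theta_n+\varepsilon}),$$

where we used $n-r\le(3n-r)/4$. Summing over the pairs of sets completes the proof. ∎

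The Corollary follows by taking $f_i=X^n$, $g_1=aX$, and $g_i=X$ for $i>1$.

## 7. Proof of Theorem 3

**(a)** We first note, as in [Ch], that an equation

$$g_1(x_1)\cdots g_b(x_b)=c\ne0,$$

with nonconstant $g_i$ of bounded degree, has $O(h^\varepsilon)$ solutions in any box of side $h$, uniformly in $c$. To see this, translate the box to $[h]^b$ and absorb $c$ into $g_1$. Apply Lemma 9 to the equations $\prod g_i(x_i)=1$, one for each solution, with the coefficients of the $g_i$ as unknowns and the leading coefficients required to be nonzero. All solutions then satisfy $\prod\tilde g_i(x_i)=q^b$, with integral data of size $h^{O(1)}$. Now (F4) applies.

The assertion of (a) is trivial if $n\le d$, so let $n>d$. At the cost of a factor $n!$, assume $|x_1|\ge\dots\ge|x_n|\ge1$. Fix $x_1,\dots,x_d$, in at most $h^d$ ways, and put $T=|x_d|$. Equation (1) takes the form

$$c_0+O(T^d)=c_1\prod_{i>d}x_i^{k_i},$$

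where $c_0,c_1$ are fixed and $|c_1|\ge T^d$. The nonzero integer $\prod_{i>d}x_i^{k_i}$ therefore has $O(1)$ possible values. Each value is taken $O(h^\varepsilon)$ times. ∎

**(b)** Every nonzero solution arises from a positive one by one of $2^{n-1}$ sign changes. So it suffices to inject any set $S$ of positive solutions, of diameter at most $h$ in the maximum norm, into the set of positive solutions in $[1,Ch]^n$. We do this by showing that the classical descent does not increase distances.

Suppose some $x\in S$ has largest coordinate $T>Ch$. Relabel the coordinates so that $x_1\le\dots\le x_n=T$, and put $A=ax_1\cdots x_{n-2}$. The equation gives

$$2x_{n-1}T<Ax_{n-1}T\le nT^2.$$

Hence $A\ge3$ and $x_{n-2}^2\le Ax_{n-1}\le nT$. Dividing the equation by $T^2$, we find that $\rho=x_{n-1}/T\le1$ satisfies

$$\rho^2-3\rho+1\ge-n^2/T.$$

Since $(3-\sqrt5)/2<0.39$, this gives $\rho\le0.39$ when $C$ is large.

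Consider real points $y$ with $\|y-x\|_\infty\le h$, and write $\rho_i=|y_i/y_n|$. If $C=C(n)$ is large, then $\rho_{n-1}\le0.4$, and $\rho_1,\dots,\rho_{n-2}$ are as small as we wish. Put

$$\phi(y)=\frac{y_1^2+\dots+y_{n-1}^2}{y_n}.$$

As $2(0.4)+(0.4)^2=0.96$, throughout this cube we have

$$\phi(y)<y_n,\qquad\|\nabla\phi(y)\|_1=\sum_{i<n}(2\rho_i+\rho_i^2)\le1.$$

On positive solutions, $\phi(y)=ay_1\cdots y_{n-1}-y_n$. The map $y\mapsto(y_1,\dots,y_{n-1},\phi(y))$ is thus the Vieta involution, which permutes the positive solutions. By the two inequalities, it decreases the coordinate sum of every point of $S$ and does not increase the diameter of $S$.

Replace $S$ by its image and repeat. The process terminates, and at that point all coordinates are at most $Ch$. ∎
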